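\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\Def}{def}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Blg}{\mathcal{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rank-Stability and Instability via Common Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Blachar and Greenfeld showed that every finite-dimensional associative algebra is rank-stable, whereas a finite-dimensional complex Lie algebra is not rank-stable if it is non-solvable or has a non-abelian nilpotent quotient. We give short proofs of both statements, and of the instability criterion behind the second. The associative theorem and the criterion come from the same observation about common kernels, and need no compression lemmas. For Lie algebras, the Casimir element replaces the theory of primitive ideals, and the proof works over every field of characteristic zero.
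\end{abstract}

\maketitle

\section{Introduction}

A system of equations is stable, in the sense of Ulam \cite{Ulam}, if anything that nearly solves it lies near a true solution. For permutations with the Hamming distance, Glebsky and Rivera \cite{GR} established this for the relations of a finite group, and Becker, Lubotzky and Thom \cite{BLT} showed that it fails for Abels' solvable group. The linear counterpart of the Hamming distance is the rank distance, which underlies the linear soficity of Arzhantseva and P\u{a}unescu \cite{AP}. Elek and Grabowski \cite{EG} studied stability of groups for this distance, and Bauer, Blachar and Greenfeld \cite{BBG} developed the theory for associative and Lie algebras. Their main result is the contrast described in the abstract. Its semisimple case was found independently by Bachner \cite{Bachner}, using truncated Verma modules and central characters.

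\subsection{Rank-stability}
Let $F$ be a field, let $R=F\langle x_1,\dots,x_d\rangle$ be the free algebra, and fix a presentation
\[
 \Alg=R/J,\qquad J=\langle P_1,\dots,P_r\rangle .
\]
Regard $F^1\subset F^2\subset\cdots$ as subspaces of the space $F^\infty$ of finitely supported sequences, with standard basis $e_1,e_2,\dots$. An $n\times n$ matrix $A$ extends to an operator $\widehat A$ on $F^\infty$ by $\widehat Ae_j=0$ for $j>n$. For $d$-tuples $\vec A$ and $\vec B$ of square matrices, of sizes $n$ and $n'$ respectively, put
\[
 \Def(\vec A)=\max_j\,\Rank P_j(\vec A),\qquad
 \dist(\vec A,\vec B)=\max_i\,\Rank(\widehat{A_i}-\widehat{B_i}).
\]
These ranks are not normalized. A tuple $\vec B$ with $\Def(\vec B)=0$ is a \textbf{solution}. It is the same thing as an $\Alg$-module structure on $F^{n'}$.

\begin{definition}[{\cite[Definition~1.1]{BBG}}]
The presented algebra $\Alg$ is \textbf{rank-stable} if to each $\eps>0$ there corresponds $\delta>0$ with the following property: whenever $\vec A$ has size $n$ and $\Def(\vec A)<\delta n$, some solution $\vec B$, of any size, satisfies $\dist(\vec A,\vec B)<\eps n$.
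\end{definition}

A finite presentation of a Lie algebra $\g$, read with $[a,b]=ab-ba$, is a presentation of the enveloping algebra $U(\g)$, and rank-stability of $\g$ means rank-stability of the latter. Each theorem below is proved for an arbitrary finite presentation, so we never need to compare two presentations.

\subsection{Results and structure of the paper}
Section~\ref{sec:basic} contains two elementary lemmas. The first says that if a two-sided ideal is generated by $f_1,\dots,f_\nu$ as a \emph{left} ideal, then the common kernel of the $f_\mu$ in any module is a module over the quotient. This fact occurs inside the proof of \cite[Theorem~8.2]{BBG}.

In Section~\ref{sec:fd} we apply it to the free algebra, and obtain the stability of finite-dimensional algebras (Theorem~\ref{thm:fd}, which is \cite[Theorem~5.1]{BBG}). The left generators are supplied by Schreier's method, as adapted to algebras by Lewin \cite{Lewin}. The model for this point of view is the appendix of Becker and Mosheiff \cite{BM}, on finite groups and on quotients by finitely generated normal subgroups.

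In Section~\ref{sec:inst} we prove the instability criterion (Theorem~\ref{thm:crit}, which is \cite[Theorem~8.2]{BBG}). As in \cite{BBG}, whose argument was inspired by \cite{BLT,EG}, we truncate to an almost invariant subspace and then take a common kernel. The proof in \cite{BBG} must first bring the size of the exact solution close to $n$, by means of the compression results \cite[Lemmas~3.1 and~3.2]{BBG}. We allow that size to be arbitrary. A single vector is enough for a contradiction, and one extra polynomial with non-zero constant term puts that vector in the right place.

We then deduce the theorem on Lie algebras (Theorem~\ref{thm:Lie}, which for $F=\mathbb C$ is \cite[Theorem~8.5]{BBG}). In the non-solvable case, \cite{BBG} constructs a maximal ideal of infinite codimension from a generic central character, using Duflo's theorem on primitive ideals and the description of annihilators of Verma modules. Maximality is not needed: we impose the one relation $\Omega=-1$, where $\Omega$ is the Casimir element. The only outside results we use are the Poincar\'e--Birkhoff--Witt theorem and textbook facts on finite-dimensional Lie algebras and their modules.

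\smallskip
\noindent\textit{Notation and terminology.}
Associative algebras are unital and non-zero, and modules are unital left modules. A \textbf{finite-dimensional representation} is a non-zero finite-dimensional module. We write $f_W$ for the operator by which $f$ acts on a module $W$. For $f\in R$, we write $f(0)$ for its constant term and $\ell(f)$ for the sum of the lengths of the monomials occurring in it.

\section{Basic Properties}\label{sec:basic}

We use freely that rank is subadditive, that it does not increase under composition, and that the codimension of a common kernel is at most the sum of the ranks.

\begin{lemma}\label{lem:kernel}
Let $I$ be a two-sided ideal of an algebra $\Blg$, and suppose that $I=\Blg f_1+\dots+\Blg f_\nu$. For any $\Blg$-module $W$, the subspace $Z=\bigcap_\mu\ker (f_\mu)_W$ is a submodule annihilated by $I$.
\end{lemma}

\begin{proof}
We have $Z=\{w\in W\mid Iw=0\}$, and $I(aw)\subseteq Iw$ for all $a\in\Blg$.
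\end{proof}

The second lemma is a form of the usual telescoping estimate (compare \cite[Lemma~3.3]{BBG}), in which the dimensions of the two modules play no role.

\begin{lemma}\label{lem:leibniz}
Let $\theta\colon V\to W$ be a linear map between $R$-modules, and put $D(f)=f_W\theta-\theta f_V$. If $\Rank D(x_i)\le t$ for all $i$, then $\Rank D(f)\le\ell(f)\,t$ for all $f\in R$.
\end{lemma}

\begin{proof}
The map $D$ is linear, $D(1)=0$, and $D(fg)=f_WD(g)+D(f)g_V$. Hence a monomial of length $m$ is sent to a map of rank at most $mt$. Now sum over the monomials of $f$.
\end{proof}

\section{Finite-Dimensional Algebras}\label{sec:fd}

\begin{theorem}\label{thm:fd}
Every finite-dimensional algebra $\Alg$ over a field is rank-stable. More precisely, for each finite presentation of $\Alg$ there is $C>0$ such that every tuple $\vec A$ admits a solution $\vec B$ with $\dist(\vec A,\vec B)\le C\Def(\vec A)$.
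\end{theorem}

\begin{proof}
Write $R=L\oplus J$, where the subspace $L$ contains $1$ and has basis $w_1,\dots,w_s$, with $s=\dim\Alg$. Let $f_{ij}$ be the $J$-component of $x_iw_j$. The subspace $L+\sum Rf_{ij}$ contains $1$ and is closed under left multiplication by every $x_i$, so it is all of $R$. Therefore
\[
 J=\textstyle\sum_{i,j}Rf_{ij}.
\]
Express each $f_{ij}$ as a sum of terms $aP_hb$ with $a,b\in R$, and let $c\geq1$ bound the total number of terms used.

Given $\vec A$ of size $n$, consider $F^n$ as an $R$-module through $\vec A$. By Lemma~\ref{lem:kernel}, the subspace $Z=\bigcap_{i,j}\ker f_{ij}(\vec A)$ is an $\Alg$-module under the $A_i$. Its codimension $k$ in $F^n$ is at most $c\Def(\vec A)$.

Put $n'=\dim Z+ks\ge n$. Choose a complement to $Z$ in $F^{n'}$, and identify it with the free module $\Alg^k$, which also has dimension $ks$. This makes $F^{n'}=Z\oplus\Alg^k$ an $\Alg$-module; let $\vec B$ be the corresponding solution. Each $\widehat{A_i}-\widehat{B_i}$ vanishes on $Z$ and on all $e_j$ with $j>n'$. Thus $\dist(\vec A,\vec B)\le ks\le cs\Def(\vec A)$. Take $C=cs$ and $\delta=\eps/C$.
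\end{proof}

\begin{remark}
For the presentation by a multiplication table, the non-zero $f_{ij}$ can be taken to be the defining relations. So their common kernel is already invariant, and the passage to a smaller subspace in \cite[Section~5]{BBG} can be omitted.
\end{remark}

\section{Instability}\label{sec:inst}

\begin{definition}[see \cite{Elek}]
An algebra $\Blg$ with a finite generating set $S$ is \textbf{amenable} if, for each $\eta>0$, some finite-dimensional subspace $V\subseteq\Blg$ satisfies $\dim(V+SV)<(1+\eta)\dim V$.
\end{definition}

The choice of $S$ does not matter. Indeed, $\partial(a)=\dim\big((V+aV)/V\big)$ vanishes on scalars, and both $\partial(a+a')$ and $\partial(aa')$ are at most $\partial(a)+\partial(a')$.

\begin{theorem}\label{thm:crit}
Let $I$ be a two-sided ideal of a finitely presented algebra $\Alg$ which is finitely generated as a left ideal. If $\Alg/I$ is amenable and has no finite-dimensional representations, then $\Alg$ is not rank-stable.
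\end{theorem}

\begin{proof}
Let $f_1,\dots,f_\nu\in R$ be lifts of generators of $I$ as a left ideal. Some $g\in R$ vanishes in $\Alg/I$ and has $g(0)\ne0$, since otherwise $x_i\mapsto0$ would define a one-dimensional representation of $\Alg/I$. Put
\[
 \Phi=\{P_1,\dots,P_r,\ f_1,\dots,f_\nu,\ g\},\qquad c=\sum_{f\in\Phi}\ell(f).
\]
Every member of $\Phi$ acts as zero on the $R$-module $\Alg/I$, and $c\ge1$ because $g$ is not constant. We show that no $\delta$ works for $\eps=1/(2c)$. We may assume $0<\delta<1/2$.

By amenability there is a subspace $V\subseteq\Alg/I$, of finite dimension $n$, whose codimension $b$ in $V+\sum_ix_iV$ satisfies $cb<\delta n$. Choose a linear projection $\pi\colon\Alg/I\to V$, identify $V$ with $F^n$, and make it an $R$-module through the operators $A_iv=\pi(x_iv)$. For the inclusion $V\to\Alg/I$, the map $D(x_i)$ is $v\mapsto(1-\pi)(x_iv)$, of rank at most $b$. Lemma~\ref{lem:leibniz} gives
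\begin{equation}\label{eq:small}
 \Rank f(\vec A)\le\ell(f)\,b\qquad\text{for all }f\in\Phi .
\end{equation}
In particular $\Def(\vec A)<\delta n$.

Suppose that a solution $\vec B$, of size $n'$, has $t=\dist(\vec A,\vec B)<n/(2c)$. Make $W=F^\infty$ an $R$-module through the operators $\widehat{B_i}$. For the inclusion $V=F^n\to W$, the map $D(x_i)$ is a restriction of $\widehat{B_i}-\widehat{A_i}$, of rank at most $t$. By Lemma~\ref{lem:leibniz} and \eqref{eq:small},
\[
 \sum_{f\in\Phi}\Rank\big(f_W|_{F^n}\big)\le c(b+t)<n .
\]
Hence some non-zero $v\in W$ is killed by every member of $\Phi$.

A polynomial $f$ acts on $W$ as $f(\vec B)$ on $F^{n'}$, and as the scalar $f(0)$ on the span of the $e_j$ with $j>n'$. Since $g$ kills $v$ and $g(0)\neq0$, we get $v\in F^{n'}$. So $f_1,\dots,f_\nu$ have a non-zero common kernel in the $\Alg$-module $F^{n'}$. By Lemma~\ref{lem:kernel}, this kernel is a finite-dimensional representation of $\Alg/I$, a contradiction.
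\end{proof}

We turn to Lie algebras. Degrees in an enveloping algebra refer to its standard filtration. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded algebra is a polynomial ring, so degrees add under multiplication.

\begin{lemma}\label{lem:central}
Let $\q\neq0$ be a finite-dimensional Lie algebra over a field $F$ of characteristic zero, which is either semisimple, or nilpotent and non-abelian. Then $U(\q)$ has a central element $u$ of positive degree that acts as zero on no finite-dimensional representation.
\end{lemma}

\begin{proof}
In the nilpotent case we argue essentially as in \cite{BBG}. Take $z\ne0$ in the last non-zero term of the lower central series. Then $z$ is central and lies in $[\q,\q]$. On a representation of dimension $m$, the element $u=z-1$ therefore has trace $-m\ne0$.

In the semisimple case, let $\Omega=\sum_iy_iy^i$ be the Casimir element, where $(y_i)$ and $(y^i)$ are dual bases for the Killing form. It is central and has degree $2$. After extending scalars to $\overline F$, every finite-dimensional representation contains a highest weight vector, whose weight $\lambda$ is dominant integral. On this vector $\Omega$ acts by
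\[
 (\lambda,\lambda)+\sum_{\alpha>0}(\lambda,\alpha),
\]
where the sum runs over the positive roots, and each of these terms is a non-negative rational number \cite[\S\S8.5, 21.1 and~22]{Humphreys}. So $u=\Omega+1$ does not kill this vector.
\end{proof}

\begin{theorem}\label{thm:Lie}
Over a field of characteristic zero, a finite-dimensional Lie algebra $\g$ which is non-solvable, or which has a non-abelian nilpotent quotient, is not rank-stable.
\end{theorem}

\begin{proof}
Choose a quotient $\q=\g/\mathfrak k$ to which Lemma~\ref{lem:central} applies; in the non-solvable case, take $\mathfrak k$ to be the radical. With $u$ as in that lemma, put
\[
 \Blg=U(\q)/U(\q)u .
\]
This algebra is non-zero, because non-zero multiples of $u$ have positive degree. It has no finite-dimensional representations, by the choice of $u$. The kernel of $U(\g)\to U(\q)$ is $U(\g)\mathfrak k$, so the kernel of $U(\g)\to\Blg$ is generated as a left ideal by a basis of $\mathfrak k$ and a lift of $u$.

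Finally, let $V_k\subseteq\Blg$ be the image of the elements of $U(\g)$ of degree at most $k$. Then $V_k+\g V_k=V_{k+1}$ and $1\le\dim V_k\le(k+1)^{\dim\g}$. For no $\eta>0$ can we have $\dim V_{k+1}\ge(1+\eta)\dim V_k$ for all $k$, so $\Blg$ is amenable. Theorem~\ref{thm:crit} now applies to $U(\g)$.
\end{proof}

The last proof uses only the conclusion of Lemma~\ref{lem:central}, which also holds for some other Lie algebras.

\begin{example}
In characteristic zero, let $\g$ have basis $h,x,y$ with $[h,x]=x$, $[h,y]=-y$ and $[x,y]=0$. It is solvable, and all its nilpotent quotients are abelian because $[\g,[\g,\g]]=[\g,\g]$. The element $u=xy-1$ is central in $U(\g)$. If $u$ acted as zero on a finite-dimensional representation, then $x$ would be invertible there and $h-xhx^{-1}$ would be the identity, although it has trace zero. Hence $\g$ is not rank-stable.
\end{example}

\end{document}
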